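\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[linesnumbered,boxed,vlined,ruled]{algorithm2e}
\usepackage[paperwidth=8.5in,paperheight=11in,margin=1in]{geometry}

\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ex}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{Randomized Two-way Greedy:\\ Obvious Strategyproofness Beyond the Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Obviously strategyproof (OSP) mechanisms give the right incentives even to agents who cannot reason contingently. For binary allocation problems, Ferraioli, Penna and Ventre identified them with two-way greedy algorithms, which may both commit to good agents and discard bad ones. The welfare cost of using only the second ability was recently settled. On downward-closed set systems with $n$ agents, the best randomized clock auctions have approximation ratio $\Theta(\log n/\log\log n)$, and OSP mechanisms do no better if they must be individually rational and never pay an agent. We show that unrestricted two-way greedy is exponentially more powerful. Every downward-closed set system has a randomized OSP mechanism that, with no prior information, obtains an $O((\log\log n)^3)$-approximation to the optimal welfare on every valuation profile. The mechanism can be made individually rational, or it can avoid paying agents.

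The proof rests on a dichotomy for a single price. Either a sparse random pool of the agents who can afford the price contains a large feasible set, which reverse greedy finds, or large feasible sets concentrate in a few small containers. In the second case a sample identifies a good container without overfitting, and forward greedy collects a large feasible set inside it.
\end{abstract}

\section{Introduction}

A mechanism serves its purpose only if the participants see that they should follow it. Strategyproofness makes honesty optimal, but recognizing this can take a case analysis over the behavior of everybody else, and experiments suggest that people often fail to carry it out~\cite{KHL}. \emph{Obvious strategyproofness} (OSP), introduced by Li~\cite{Li}, removes the need for such an analysis. Whenever an agent moves, the worst outcome of honesty must be at least as good as the best outcome of lying.

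For binary allocation problems, where each agent is either selected or not, Ferraioli, Penna and Ventre~\cite{FPV} characterize OSP mechanisms as \emph{two-way greedy} algorithms. Such an algorithm learns about an agent in one of two ways. It can ask if her valuation is low, and then it must discard her if it is. Alternatively, it can ask if her valuation is high, and then it must select her if it is. Questions of the first kind alone give reverse greedy algorithms, also known as clock or deferred-acceptance auctions~\cite{MS}. Questions of the second kind alone give forward greedy algorithms. The cost of obviousness is thus the approximation guarantee of an algorithmic paradigm.

The standard test for this guarantee is welfare maximization in downward-closed set systems, which include knapsack auctions and combinatorial auctions with known single-minded bidders. Strategyproof mechanisms can be optimal here. Deterministic clock auctions achieve $O(\log n)$~\cite{CGS}, and deterministic two-way greedy cannot beat $\Omega(\sqrt{\log n})$~\cite{FPV}. After progress on randomized auctions in~\cite{CGS,FGGS}, Afshinmehr et al.~\cite{Tight} proved that the optimal ratio of randomized clock auctions is $\Theta(\log n/\log\log n)$. Their lower bound extends to all OSP mechanisms that are individually rational and never pay an agent. The model of~\cite{FPV} places no such restriction on transfers, and forward greedy makes use of this freedom. Yet the advantage of two directions over one shown in~\cite{FPV} for these set systems is only a factor of about $1.3$.

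\begin{center}
\emph{Can two-way greedy do substantially better than a clock?}
\end{center}

There are two obstacles to a positive answer. Firstly, the optimum may spread its welfare over $\log n$ scales of valuations, and each direction fails on its own. Searching for valuable agents with a clock destroys the agents of all lower scales. Searching with forward greedy commits to the first valuable agent found, who may be incompatible with everybody else. Secondly, without a prior, the only way to tell which commitments are safe is to look at a sample of the agents. A set system can have exponentially many feasible sets, and the one that looks best on the sample may be worthless outside it.

\paragraph*{Our contributions.}
We answer the question in the positive.

\begin{center}
\emph{Randomized two-way greedy loses only a factor $O((\log\log n)^3)$, on every input.}
\end{center}

\noindent This is Theorem~\ref{thm:main}. The best previous bound for any prior-free OSP mechanism was the $O(\log n/\log\log n)$ of~\cite{Tight}, so the improvement is exponential. It needs randomization, and it needs both directions; see Table~\ref{tbl:bounds}.

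The mechanism visits the scales from the top down. At each scale it looks for many agents of high valuation who can be served together, while leaving room for the lower scales. It can afford to test a $1/\log n$ fraction of the agents with a clock. If this sparse pool contains a large feasible set, the scale is done. Our main technical result (Theorem~\ref{thm:stage}) says that otherwise the pool can be used to make forward greedy safe. Add to the pool a small feasible set, which we call an \emph{anchor}, and consider the agents whose further addition would enlarge its largest feasible subset. These agents form a \emph{container}. We show that some container holds a constant fraction of a large feasible set and not too many other valuable agents. We also show that there are so few containers that a sample can choose among them reliably. Inside the chosen container we run forward greedy, with priorities given by a weighted count of feasible extensions in the sample.

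One caveat concerns transfers. Our mechanism is individually rational, but it pays some agents who are not selected, and these payments may exceed the welfare. A variant pays nobody and charges some losers instead. By the lower bound of~\cite{Tight}, one of these two features is unavoidable. The two normalizations therefore cost an exponential factor in the approximation ratio when imposed together (Corollary~\ref{cor:transfers}).

Three ideas come from elsewhere. Our count of the anchors adapts the minimal-fragment argument of Park and Pham~\cite{PP}, which builds on~\cite{ALWZ}. Describing a large set by a small fingerprint is the theme of the hypergraph container method~\cite{BMS,ST}. Accepting an element only if a potential does not drop too much is the approach of Rubinstein~\cite{Rub} to online selection. The proof of our main theorem is nevertheless self-contained. As in~\cite{FPV,Tight}, the subject is the information that OSP mechanisms can use, and we do not bound the running time. More related work is discussed in Appendix~\ref{apx:rel}.

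\section{Preliminaries and Notation}

There is a set $N$ of $n$ agents and a family $\F\subseteq 2^N$ of feasible sets. The family is \emph{downward closed}: subsets of feasible sets are feasible. We assume that all singletons are feasible, since other agents can be ignored. Agent $i$ has a private valuation $v_i$ for being selected, from an arbitrary domain $D_i\subseteq[0,\infty)$. Her utility is $v_i$ if she is selected and $0$ otherwise, plus the net transfer she receives. We write $v(X)=\sum_{i\in X}v_i$, $\OPT=\max_{X\in\F}v(X)$ and $\vmax=\max_i v_i$. We abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ to $A+i$ and $A-i$.

\subsection{Extensive-form Mechanisms and Obvious Strategyproofness}

We use the model of~\cite{FPV}, which follows~\cite{Mac}. A deterministic mechanism is a tree. Each internal node partitions the current domain of one agent and asks her which part contains her valuation. Each leaf specifies a feasible set and the transfers. The mechanism is \emph{OSP} if the following holds whenever a node separates two valuations $v_i$ and $v_i'$ of an agent. With valuation $v_i$, her utility at any leaf below the node that is compatible with $v_i$ is at least her utility at any leaf below the node that is compatible with $v'_i$. The mechanism is \emph{individually rational} if truthful agents never have negative utility.

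A randomized mechanism is a distribution over deterministic ones. It is OSP, or individually rational, if every mechanism in its support is. It is \emph{$\alpha$-approximate} if its expected welfare is at least $\OPT/\alpha$ on every valuation profile.

\subsection{Queries and Their Payments}

Our mechanisms treat each agent in one of three ways, chosen before any query is made.
\begin{itemize}[leftmargin=0.45cm,noitemsep]
\item A \textbf{scout} reports her valuation. She is never selected and has no transfer.
\item A \textbf{pool agent} is asked at most one \emph{out-query}, ``is $v_i\ge p$?'' or ``is $v_i>p$?''. She can be selected only if she says yes. She pays $p$ if selected and has no transfer otherwise.
\item A \textbf{forward agent} is asked \emph{in-queries} ``is $v_i\ge p$?'' at decreasing prices $p$. As soon as she says yes, she is selected at no charge. If she never says yes, she is not selected and is paid the last price she was asked about, if any.
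\end{itemize}
On finite domains, the first two treatments unfold into queries for the lowest remaining valuation, and the third into queries for the highest. These mechanisms are thus two-way greedy without interleaving, in the terminology of~\cite{FPV}. The transfers are those of Li's personal clocks~\cite{Li}.

\begin{lemma}\label{lem:osp}
Every deterministic mechanism of this form is OSP and individually rational.
\end{lemma}
\begin{proof}
A scout always has utility $0$. A pool agent gets $0$ by saying no, and $0$ or $v_i-p$ by saying yes, so her truthful answer is obviously optimal. Consider a forward agent who is asked about $p$. Saying yes gives exactly $v_i$. Saying no gives either $v_i$ or a payment of at most $p$, so yes is obviously optimal if $v_i\ge p$. If $v_i<p$ and she is truthful, then she is either selected later or paid a price that she truthfully declined. In both cases she gets at least $v_i$. Truthful utilities are never negative.
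\end{proof}

We may also charge a forward agent a fee equal to the first price she is asked about, whatever she answers. This shifts all her subsequent utilities equally, so the mechanism remains OSP. It then never makes a net payment to an agent, but it is no longer individually rational.

\section{A Dichotomy for a Single Price}\label{sec:stage}

This section presents the procedure, called a \emph{stage}, that serves one scale of valuations.

\subsection{Setting the Scene}

Let
\[
\ell=\lceil\log_2 n\rceil,\qquad \Lambda=4\ln\ell,\qquad \beta=\lceil4\log_2\ell\rceil,\qquad \rho=\frac1{3\ell},\qquad \lambda=\frac1{6\Lambda}.
\]
We assume that $n$ is large enough that $\Lambda\ge170$, and deal with smaller $n$ in the proof of Theorem~\ref{thm:main}. We make no attempt to optimize constants. Each integer $b$ with $\beta\le b\le\ell$ defines
\begin{equation}\label{eq:par}
x=2^b,\qquad y=\Big\lfloor\frac{x}{600\Lambda^2}\Big\rfloor,\qquad m=32y,\qquad M=\ell^3y.
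\end{equation}
Note that $e^\Lambda=\ell^4$, $n+1\le e^\ell$ and $y\ge x/(1200\Lambda^2)\ge\ell^3$.

\paragraph{Roles.} The agents receive independent random roles. Each is a scout with probability $1/3$, a forward agent with probability $1/3$, and a member of \emph{pool $b$} with probability $\rho$, for each $b\in\{1,\dots,\ell\}$. For $b\ge\beta$, each member of pool $b$ also receives an independent uniform \emph{label} in $\{1,\dots,m\}$.

A stage is specified by an integer $b$ as above, a price $p$, a set $E\subseteq N$ and a nonempty downward-closed family $\G\subseteq2^E$. These are fixed throughout this section. The \emph{rank} $r(A)$ of a set $A\subseteq E$ is the largest size of a member of $\G$ contained in $A$. The rank is monotone, and $r(A\cup A')\le r(A)+|A'|$. Let
\[
H=\{i\in E: v_i\ge p\},
\]
and let $S$, $U$ and $W$ be the sets of scouts, forward agents and members of pool $b$ in $H$, respectively. Let $W_t$ consist of the agents in $W$ with label at most $t$, so $W_0=\emptyset$ and $W_m=W$. The mechanism knows $S$ and can learn $W$ with out-queries, but it does not know $U$. Its goal is to select $y$ agents of $H$ that form a member of $\G$, given that $r(S)\ge x$.

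\begin{definition}[Tight Sets, Anchors, Containers]
For $B\subseteq H$ and $0\le t<m$, let
\[
C_t(B)=\{i\in E:\ r(W_t\cup B+i)>r(W_t\cup B)\}.
\]
A set $A\subseteq H\setminus W$ is \emph{tight} if $|A|\le2m$ and $r(W\cup A-i)<r(W\cup A)$ for all $i\in A$. An \emph{anchor} is a subset of a tight set. A \emph{container} is a set $C_t(B)$, where $B$ is an anchor and $0\le t<m$.
\end{definition}

For a known set $B$, membership in $C_t(B)$ can be decided for any agent without querying her. The stage is given in Algorithm~\ref{alg:stage}. All arbitrary choices, here and below, follow a fixed order.

\begin{algorithm}[tb]
\caption{A stage with parameters $b,p,E,\G$}\label{alg:stage}
Ask the out-query ``is $v_i\ge p$?'' to every member of pool $b$ in $E$, and so learn $W$\;
\lIf{$r(W)\ge y$}{\Return a member of $\G$ of size $y$ contained in $W$}\label{l:pool}
Find a tight set $A\subseteq S$, a set $B\subseteq A$ and an index $t$ such that $C=C_t(B)$ satisfies $|C\cap S|\le M$ and $r(C\cap S)\ge x/3$; if there are none, \Return $\emptyset$\;\label{l:find}
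For every set $X\subseteq E$ of forward agents, let $Z(X)=\sum_{I\subseteq C\cap S:\ X\cup I\in\G}\lambda^{|I|}$\;
$X\leftarrow\emptyset$\;
\While{$|X|<y$ and some forward agent $i\in C$, not yet asked in this stage, has $Z(X+i)\ge e^{-\Lambda}Z(X)$}{
 Ask $i$ the in-query ``is $v_i\ge p$?''\;
 \lIf{$i$ says yes}{$X\leftarrow X+i$}
}
\Return $X$\;
\end{algorithm}

The algorithm always returns a member of $\G$ with at most $y$ agents, all of them in $H$. Indeed, $Z(\emptyset)\ge1$, and $Z(X+i)>0$ implies $X+i\in\G$. The rest of the section proves the following theorem.

\begin{theorem}\label{thm:stage}
With probability at least $1-4e^{-y}$ over the roles and labels of the agents in $H$, the following holds. If $r(S)\ge x$, then Algorithm~\ref{alg:stage} returns exactly $y$ agents.
\end{theorem}

\subsection{Structure of the Containers}

\paragraph{There Are Few Containers.} Describing an arbitrary set of $2m$ agents can take $\Theta(y\log n)$ bits. This may be far more than $x$, and is enough to overfit the sample. Tight sets need only $O(y\log\log n)$ bits, because a tight set can be recognized inside its union with the pool.

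\begin{lemma}\label{lem:few}
With probability at least $1-e^{-y}$, either $r(W)\ge y$ or there are at most $e^{17\Lambda y}$ containers.
\end{lemma}
\begin{proof}
Let $K$ be the number of tight sets if $r(W)<y$, and let $K=0$ otherwise. Each agent of $H$ is in $W$ independently with probability $\rho$. For disjoint $w,A\subseteq H$ with $|A|\le2m$, we therefore have
\[
\Pr[W=w]=\Big(\frac{1-\rho}{\rho}\Big)^{|A|}\Pr[W=w\cup A]\le\rho^{-2m}\Pr[W=w\cup A].
\]
Writing $z=w\cup A$ gives $\Ex K\le\rho^{-2m}\sum_{z\subseteq H}\Pr[W=z]\,k(z)$. Here $k(z)$ counts the sets $A\subseteq z$ such that $|A|\le2m$, $r(z\setminus A)<y$, and $r(z-i)<r(z)$ for all $i\in A$.

Fix $z$ with $k(z)>0$, so that $r(z)<y+2m$, and fix a largest member of $\G$ inside $z$. It contains every agent $i$ with $r(z-i)<r(z)$, and hence every set counted by $k(z)$. Thus $k(z)\le2^{y+2m}$. By Markov's inequality, $K\le e^y\rho^{-2m}2^{y+2m}$ with probability at least $1-e^{-y}$.

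Each tight set gives at most $m2^{2m}$ containers. So if $r(W)<y$, the logarithm of the number of containers is at most
\[
\ln(32y)+y+64y\ln(3\ell)+129y\ln2\le16\Lambda y+170y\le17\Lambda y.\qedhere
\]
\end{proof}

\paragraph{Containers Are Split Evenly.} For a container $C$ and a set $Y\subseteq C$, let
\[
\add_C(Y)=\{i\in C\setminus Y:\ Y+i\in\G\}.
\]
The next lemma collects everything we need from the random roles.

\begin{lemma}\label{lem:typical}
With probability at least $1-4e^{-y}$, either $r(W)\ge y$ or all of the following hold.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=1.1cm]
\item\label{T1} For every $B\subseteq H$ with $|B|<m$, fewer than $m/4$ indices $t$ satisfy both $|C_t(B)\cap H|>M$ and $C_t(B)\cap W_{t+1}=\emptyset$.
\item\label{T2} Every container $C$ satisfies $|C\cap U|\le2|C\cap S|+54\Lambda y$.
\item\label{T3} For every container $C$ with $|C\cap(S\cup U)|\le4M$ and every $Y\subseteq C\cap(S\cup U)$,
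\[
|\add_C(Y)\cap S|\le2|\add_C(Y)\cap U|+3\Lambda|Y|+54\Lambda y.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{T1}, fix $B$ and reveal $W_1,W_2,\dots$ in turn. The set $C_t(B)$ is determined by $W_t$ and is disjoint from it. Given $W_1,\dots,W_t$, each agent of $H\setminus W_t$ joins $W_{t+1}$ independently with probability at least $\rho/m$. So the conditional probability that $t$ satisfies both conditions is at most $e^{-M\rho/m}$. The probability that $m/4$ given indices all satisfy them is at most $e^{-M\rho/4}=e^{-\ell^2y/12}$. There are at most $2^m$ sets of indices and at most $(n+1)^m\le e^{\ell m}$ sets $B$. Hence \ref{T1} fails with probability at most $e^{-y}$.

Now condition on the set $W$, on its labels, and on the set $S\cup U$. This determines the containers. By Lemma~\ref{lem:few}, at the cost of a failure probability $e^{-y}$, we may assume that there are at most $e^{17\Lambda y}$ of them. Each agent of $S\cup U$ is now in $S$ or in $U$ independently with probability $1/2$. For a fixed $Q\subseteq S\cup U$, the mean of $\exp\big((|Q\cap S|-2|Q\cap U|)/3\big)$ is $\big((e^{1/3}+e^{-2/3})/2\big)^{|Q|}\le1$. Markov's inequality gives, for all $z\ge0$,
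\begin{equation}\label{eq:split}
\Pr\big[\,|Q\cap S|>2|Q\cap U|+z\,\big]\le e^{-z/3}.
\end{equation}
The same holds with $S$ and $U$ exchanged. Hence \ref{T2} fails with probability at most $e^{17\Lambda y}e^{-18\Lambda y}\le e^{-y}$.

For \ref{T3}, apply \eqref{eq:split} to $Q=\add_C(Y)\cap(S\cup U)$ and sum over $C$ and $Y$. The failure probability is at most
\[
e^{17\Lambda y}\cdot e^{-18\Lambda y}\cdot(1+e^{-\Lambda})^{4M}\le e^{-\Lambda y+4y/\ell}\le e^{-y}.\qedhere
\]
\end{proof}

\paragraph{A Good Container Exists.} Suppose that the agents of a feasible set are added one by one to a pool of rank less than $y$. All but $y$ of them must increase the rank, so the set $C_t(B)$ defined by a random prefix $B$ contains most of the others. The difficulty is that a random prefix is an anchor only with exponentially small probability. We show that conditioning on this event does little harm.

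\begin{lemma}\label{lem:exists}
If $r(W)<y$, $r(S)\ge x$ and \ref{T1} holds, then Line~\ref{l:find} finds a container.
\end{lemma}
\begin{proof}
Fix $J\subseteq S$ with $J\in\G$ and $|J|=x$. Note that $m\le x/3$. Order $J$ uniformly at random, and let $B_s$ be the set of its first $s$ agents.

Let $A$ be an inclusion-minimal subset of $B_{2m}$ with $r(W\cup A)=r(W\cup B_{2m})$, chosen by a rule that depends only on the set $B_{2m}$. By minimality, $A$ is tight. Moreover $2m\le r(W\cup A)<y+|A|$, so $A$ misses fewer than $y$ agents of $B_{2m}$. Let $\mathcal E$ be the event that $B_m\subseteq A$. Given the set $B_{2m}$, its order is uniform, and so
\[
\Pr[\mathcal E]\ge\prod_{k=0}^{y-1}\frac{m-k}{2m-k}\ge3^{-y}.
\]

For $0\le t,s<m$, call the pair $(t,s)$ \emph{poor} if fewer than half of the agents in $J\setminus B_s$ lie in $C_t(B_s)$. Call it a \emph{miss} if the $(s+1)$-th agent does not lie in $C_t(B_s)$. Fix $t$, and let $P_t$ and $R_t$ be the numbers of $s$ for which $(t,s)$ is poor and a miss, respectively.

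As $s$ goes from $0$ to $m$, the rank $r(W_t\cup B_s)$ increases by one at each step that is not a miss, and otherwise stays the same. It starts below $y$ and ends at $m$ or more. Hence $R_t<y$ for every order. Given $B_s$, a poor pair is a miss with probability more than $1/2$, so the conditional mean of $2^{-\mathbf 1[\text{miss}]}$ is at most $3/4$ for such a pair. It is at most $1$ for every pair. Taking one step at a time gives $\Ex\big[(4/3)^{P_t}2^{-R_t}\big]\le1$. Therefore
\[
\Ex\big[(4/3)^{P_t}\mid\mathcal E\big]\le\frac{2^y}{\Pr[\mathcal E]}\le6^y,
\qquad\text{and by Jensen's inequality}\qquad
\Ex[P_t\mid\mathcal E]\le\frac{y\ln6}{\ln(4/3)}<\frac m4.
\]
Summing over $t$, some order in $\mathcal E$ has fewer than $m^2/4$ poor pairs. For this order there is an $s<m$ such that $(t,s)$ is poor for fewer than $m/4$ indices $t$. Let $B=B_s$. It is a subset of the tight set $A\subseteq S$.

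It remains to avoid the indices with large containers. If $C_t(B)$ meets $W_{t+1}$, then $r(W_{t+1}\cup B)>r(W_t\cup B)$. Since $r(W_0\cup B)=|B|$ and $r(W_m\cup B)<|B|+y$, this happens for fewer than $y$ indices. By \ref{T1}, fewer than $m/4+y$ indices therefore have $|C_t(B)\cap H|>M$.

As $m/4+m/4+y<m$, there is an index $t$ such that $(t,s)$ is not poor and $C=C_t(B)$ has $|C\cap S|\le M$. This container includes at least $(x-m)/2\ge x/3$ agents of $J$, so $r(C\cap S)\ge x/3$.
\end{proof}

\subsection{Forward Greedy Inside a Container}

We now show that any container found in Line~\ref{l:find} is good enough. The point is that a random extension of $X$ in the sample, weighted as in $Z$, has far more addable agents than members. The addable agents are then too many to lie mostly in the sample.

\begin{lemma}\label{lem:greedy}
If Line~\ref{l:find} finds a container and \ref{T2} and \ref{T3} hold, then Algorithm~\ref{alg:stage} returns $y$ agents.
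\end{lemma}
\begin{proof}
Let $C$ be the container. By \ref{T2} we have $|C\cap U|\le3M$, so \ref{T3} applies to $C$. Consider any moment of the loop with $|X|<y$. An agent of $U$ says yes whenever she is asked, so no agent of $U\setminus X$ has been asked in this stage. It thus suffices to find $i\in(C\cap U)\setminus X$ with $Z(X+i)\ge e^{-\Lambda}Z(X)$.

The set $C\cap S$ contains a member of $\G$ of size at least $x/3$, and all its subsets contribute to $Z(\emptyset)$. Thus $\ln Z(\emptyset)\ge\frac x3\ln(1+\lambda)\ge\frac{x\lambda}4\ge25\Lambda y$. Each selected agent lowers $\ln Z$ by at most $\Lambda$, so
\begin{equation}\label{eq:Zlarge}
\ln Z(X)\ge24\Lambda y.
\end{equation}
Draw a set $I\subseteq C\cap S$ with $X\cup I\in\G$ with probability $\lambda^{|I|}/Z(X)$. Using Jensen's inequality and $\lambda\le1$,
\[
Z(X)\,e^{-\Lambda\Ex|I|}\le Z(X)\,\Ex\big[(e^{-\Lambda}/\lambda)^{|I|}\big]\le\sum_{I'\subseteq C\cap S}e^{-\Lambda|I'|}\le(1+e^{-\Lambda})^M\le e^y.
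\]
Together with \eqref{eq:Zlarge}, this gives $\Ex|I|\ge23y$.

Since $\G$ is downward closed, the map $(I,i)\mapsto(I+i,i)$ is a bijection from the pairs with $i\in\add_C(X\cup I)\cap S$ to the pairs $(I',i)$ with $i\in I'\subseteq C\cap S$ and $X\cup I'\in\G$. It multiplies the weight $\lambda^{|I|}$ by $\lambda$. Hence
\[
\Ex\,|\add_C(X\cup I)\cap S|=\frac{\Ex|I|}{\lambda}=6\Lambda\,\Ex|I|.
\]
Apply \ref{T3} to $Y=X\cup I$ and take expectations. We obtain
\[
2\,\Ex\,|\add_C(X\cup I)\cap U|\ \ge\ 6\Lambda\Ex|I|-3\Lambda\big(|X|+\Ex|I|\big)-54\Lambda y\ \ge\ 3\Lambda\big(\Ex|I|-19y\big)\ \ge\ 2y.
\]
Finally, for $i\in(C\cap U)\setminus X$, the ratio $Z(X+i)/Z(X)$ is exactly the probability that $i\in\add_C(X\cup I)$. These ratios therefore sum to at least $y$. There are at most $3M$ of them, so one is at least $y/(3M)=1/(3\ell^3)\ge e^{-\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stage}]
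Assume the event of Lemma~\ref{lem:typical}, and let $r(S)\ge x$. If $r(W)\ge y$, the algorithm returns $y$ agents in Line~\ref{l:pool}. Otherwise it does so by Lemmas~\ref{lem:exists} and~\ref{lem:greedy}.
\end{proof}

\section{A Randomized Two-way Greedy Mechanism}

We now assemble the stages into a mechanism. Table~\ref{tbl:bounds} places the result among the known bounds.

\begin{theorem}\label{thm:main}
For every downward-closed set system on $n$ agents, and all domains of non-negative valuations, there is a randomized mechanism that is OSP, individually rational and $O((\log\log n)^3)$-approximate.
\end{theorem}

\begin{table}[tb]
\centering
\begin{tabular}{|l||c|}
\hline
Mechanisms & Optimal approximation ratio\\
\hline
Deterministic reverse greedy & $\Theta(\log n)$ \cite{CGS,Tight}\\
Deterministic two-way greedy & $\Omega(\sqrt{\log n})$ \cite{FPV}\\
Randomized forward greedy & $\Omega(n^{1/3})$ (Obs.~\ref{obs:forward})\\
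Randomized reverse greedy & $\Theta(\log n/\log\log n)$ \cite{Tight}\\
Randomized two-way greedy & $O((\log\log n)^3)$ (Thm~\ref{thm:main})\\
\hline
\end{tabular}
\caption{Welfare maximization in downward-closed set systems, without prior information.}\label{tbl:bounds}
\end{table}

The mechanism tosses a fair coin and runs one of two auctions. The first handles valuations close to $\vmax$, and the second handles all the others. For the analysis, fix a profile with $\vmax>0$ and an optimal set $O$. Let $O^+$ consist of the agents in $O$ with valuation at least $2^{-\beta}\vmax$, and let $O^-=O\setminus O^+$.

\paragraph{The Window Auction.} Each agent is independently a scout with probability $1/2$, and a pool agent otherwise. Let $\hat v$ be the largest valuation of a scout, or $0$ if there is none. Draw $u$ uniformly from $\{-1,0,\dots,\beta\}$. Ask every pool agent ``is $v_i>\hat v$?'' if $u=-1$, and ``is $v_i\ge2^{-u}\hat v$?'' otherwise. Select a largest feasible set among those who say yes. This is a standard use of sampling, and we postpone its analysis to Appendix~\ref{apx:window}.

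\begin{lemma}\label{lem:window}
For $n\ge2$, the expected welfare $w_1$ of the window auction satisfies $\vmax\le4(\beta+2)w_1$ and $v(O^+)\le\vmax+8(\beta+2)w_1$.
\end{lemma}

\paragraph{The Staged Auction.} Draw roles and labels as in Section~\ref{sec:stage}, and let the scouts report. For an integer $a$, define the \emph{class} $V_a=\{i:2^a\le v_i<2^{a+1}\}$.

\begin{definition}[Plans]
A \emph{plan} is a possibly empty sequence of integer pairs $(a_1,b_1),\dots,(a_h,b_h)$ such that the classes $V_{a_j}$ are nonempty, $a_1>\dots>a_h$, $\beta\le b_j\le\ell$, and $b_{j+1}\ge b_j+\beta$. Its \emph{value} is $\sum_j2^{a_j+b_j}$.

A set $T\subseteq N$ is \emph{$j$-extendable} if, for all $k>j$, there are sets $J_k$ of $2^{b_k}$ scouts from $V_{a_k}$ such that $T\cup\bigcup_{k>j}J_k\in\F$. The plan is \emph{supported} if $\emptyset$ is $0$-extendable.
\end{definition}

The auction chooses a supported plan of maximum value and starts with $T=\emptyset$. For $j=1,\dots,h$, it runs Algorithm~\ref{alg:stage} with
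\begin{equation}\label{eq:stagej}
b=b_j,\qquad p=2^{a_j},\qquad E=N\setminus T,\qquad \G=\{X\subseteq E:\ T\cup X\text{ is $j$-extendable}\},
\end{equation}
and adds the returned agents to $T$. It selects the final set $T$. We write $y_j$ for the parameter $y$ of stage $j$.

The family $\G$ is downward closed, and the mechanism can compute it from the scouts' reports. By induction, $T$ is $(j-1)$-extendable before stage $j$. Since $T$ contains no scouts, the witness $J_j$ is then a member of $\G$ contained in $S$. Hence $\G$ is nonempty and
\begin{equation}\label{eq:inv}
r(S)\ge2^{b_j}\qquad\text{in every stage $j$.}
\end{equation}
The stage returns a member of $\G$, so $T$ is $j$-extendable afterwards. In particular, the final set is feasible.

Different stages use different pools, and the prices decrease from stage to stage. So Lemma~\ref{lem:osp} applies to every realization of both auctions, and the mechanism is OSP and individually rational.

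\subsection{Approximation Guarantee}

Let $\val$ be the value of the chosen plan. We first bound it from below, and then show that every stage succeeds.

\begin{lemma}\label{lem:plan}
$v(O^-)\le12\vmax+24\beta\,\Ex[\val]$.
\end{lemma}
\begin{proof}
Let $O'$ be the set of scouts in $O^-$. For $b\ge0$, let $\alpha(b)$ be the largest $a$ with $|O'\cap V_a|\ge2^b$. The sums below range over the $b$ for which it exists. Every integer $k\ge0$ satisfies $k\le\sum_{b\ge0:\,2^b\le k}2^b$, and therefore
\[
v(O')\le\sum_a2^{a+1}|O'\cap V_a|\le\sum_b2^b\sum_{a\le\alpha(b)}2^{a+1}=4\sum_b2^{\alpha(b)+b}.
\]
Since $2^{\alpha(b)}\le2^{-\beta}\vmax$, the terms with $b<\beta$ contribute at most $\vmax$ to the last sum. Of the other terms, keep those in the residue class of $b$ modulo $\beta$ with the largest total. Among kept terms with equal $\alpha(b)$, keep only the one with the largest $b$, which loses at most half of the total.

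Since $\alpha$ is non-increasing, the remaining pairs $(\alpha(b),b)$ form a plan. It is supported, as witnessed by subsets of $O'$. Thus $\val\ge(v(O')/4-\vmax)/(2\beta)$. The lemma follows from $\Ex[v(O')]=v(O^-)/3$.
\end{proof}

\begin{lemma}\label{lem:all}
With probability at least $1-1/(24\beta n)$, every stage $j$ returns $y_j$ agents.
\end{lemma}
\begin{proof}
The plan and the set $T$ depend on the roles, so we take a union bound over all their possible values. Fix a plan, an index $j$, and a set $T\subseteq N$ with $|T|\le y_1+\dots+y_{j-1}$. The family $\G$ in \eqref{eq:stagej} depends on the roles only through the classes $V_{a_k}$ with $k>j$. These classes are disjoint from $H=\{i\notin T:v_i\ge2^{a_j}\}$. Condition on the roles of all agents outside $H$. This fixes $\G$ and leaves the roles and labels in $H$ with their original distribution. If $\G$ is nonempty, the conclusion of Theorem~\ref{thm:stage} therefore fails with probability at most $4e^{-y_j}$.

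By the spacing of the $b_k$, we have
\[
y_1+\dots+y_{j-1}\le\frac{2\cdot2^{b_j-\beta}}{600\Lambda^2}\le\frac{4y_j}{\ell^4}\le\frac{y_j}{2\ell}.
\]
So there are at most $(n+1)^{y_j/(2\ell)}\le e^{y_j/2}$ sets $T$. A plan pairs each $b\le\ell$ with one of at most $n$ nonempty classes, or with none, so there are at most $(n+1)^\ell\le e^{\ell^2}$ plans. Since $y_j\ge\ell^3$, the total failure probability is at most $4\ell e^{\ell^2}e^{-\ell^3/2}\le1/(24\beta n)$.

Outside this event, the conclusion of Theorem~\ref{thm:stage} holds for each stage that is actually run. Its hypothesis holds by \eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w_2$ be the expected welfare of the staged auction. When all stages succeed, its welfare is at least $\sum_jy_j2^{a_j}\ge\val/(1200\Lambda^2)$. We always have $\val\le\OPT\le n\vmax$, so Lemma~\ref{lem:all} gives
\[
\Ex[\val]\le1200\Lambda^2w_2+\frac{\vmax}{24\beta}.
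\]
Combining this with Lemmas~\ref{lem:window} and~\ref{lem:plan},
\[
\OPT\le14\vmax+8(\beta+2)w_1+28800\,\beta\Lambda^2w_2\le64(\beta+2)w_1+28800\,\beta\Lambda^2w_2.
\]
The expected welfare of the mechanism is $(w_1+w_2)/2$, and both $\beta$ and $\Lambda$ are $O(\log\log n)$. This proves the theorem when $\Lambda\ge170$.

Otherwise $n$ is bounded by a constant. For $n\ge2$ we run only the window auction, which is $4n(\beta+2)$-approximate by Lemma~\ref{lem:window}. For $n=1$ we select the only agent.
\end{proof}

\subsection{Two-way vs Forward/Reverse Greedy}

We finish by comparing Theorem~\ref{thm:main} with what each direction achieves alone. For reverse greedy, the answer is known.

\begin{theorem}[\cite{Tight}]\label{thm:tight}
Every downward-closed set system has a prior-free randomized clock auction that is $O(\log n/\log\log n)$-approximate. There are downward-closed set systems on which every randomized clock auction has ratio $\Omega(\log n/\log\log n)$. This lower bound also holds for individually rational OSP mechanisms that never pay an agent.
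\end{theorem}

Forward greedy alone, that is, a mechanism that only asks in-queries, does much worse. This follows from a variant of the disjoint-groups instance of~\cite{BIK}; see Appendix~\ref{apx:forward}.

\begin{observation}\label{obs:forward}
There are downward-closed set systems on which every randomized forward greedy mechanism has ratio at least $n^{1/3}/3$.
\end{observation}

The worst-case ratio of two-way greedy is thus exponentially smaller than that of either direction alone. Theorems~\ref{thm:main} and~\ref{thm:tight}, together with the fee described after Lemma~\ref{lem:osp}, also show the effect of the usual conventions on transfers.

\begin{corollary}\label{cor:transfers}
Consider randomized OSP mechanisms for welfare maximization in downward-closed set systems. If they must be individually rational and must never pay an agent, the optimal ratio is $\Theta(\log n/\log\log n)$. If either requirement is dropped, it is $O((\log\log n)^3)$.
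\end{corollary}

\section{Conclusions}

The characterization in~\cite{FPV} showed that obvious strategyproofness allows more than clock auctions do. We have seen that the difference is exponential for the central problem of the area, even when nothing is known about the valuations. The two directions complement each other in a precise sense: when a sparse clock fails at some price, the agents it finds show where forward greedy can commit.

We have not determined the exact ratio of randomized two-way greedy, and we prove no lower bound for it. In our analysis, one factor of $\log\log n$ comes from spacing the stages and two come from Theorem~\ref{thm:stage}. We do not know whether these losses must multiply.

Two further directions seem worthwhile. Our mechanism searches over exponentially many anchors and evaluates weighted counts of feasible sets, so an efficient version would need new ideas. It would also be useful to know how much subsidy is needed for a given ratio, which would interpolate between the two cases of Corollary~\ref{cor:transfers}.

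\appendix

\section{Postponed proofs}

\subsection{Proof of Lemma~\ref{lem:window}}\label{apx:window}
\begin{proof}
Number the agents so that $v_1\ge v_2\ge\cdots$. With probability $1/4$, agent $2$ is a scout and agent $1$ is not, and then $\hat v=v_2$. If $v_1>v_2$, only agent $1$ says yes when $u=-1$. If $v_1=v_2$, then for $u=0$ agent $1$ says yes, and everybody who says yes has valuation $\vmax$. In either case one of the $\beta+2$ values of $u$ gives welfare at least $\vmax$. This proves the first inequality.

With probability $1/2$, agent $1$ is a scout, and then $\hat v=\vmax$. For $u\ge0$ let $p_u=2^{-u}\vmax$. The pool agents in $O^+$ with valuation at least $p_u$ form a feasible set, so the welfare at $u$ is at least $p_u$ times their number. Every $i\in O^+$ has some $u\in\{0,\dots,\beta\}$ with $v_i/2\le p_u\le v_i$. If $i\ne1$, she is a pool agent independently with probability $1/2$. Hence $w_1\ge v(O^+-1)/(8(\beta+2))$, where $O^+-1$ is $O^+$ without agent $1$. This proves the second inequality.
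\end{proof}

\subsection{Proof of Observation~\ref{obs:forward}}\label{apx:forward}
\begin{proof}
Take $k^2$ disjoint groups of $k$ agents each, so that $n=k^3$. A set is feasible if it lies within one group. A uniformly random \emph{special} group has all valuations equal to $1$. Every other agent independently has valuation $1$ with probability $1/k$, and $0$ otherwise. Thus $\OPT=k$. By averaging, it suffices to show that every deterministic forward greedy mechanism has expected welfare at most $3$.

Queries at prices above $1$ reveal nothing and can be ignored. The mechanism commits to a group at the first yes, or earlier by choice; a query at price $0$ counts as such a choice. List the distinct groups $G_1,G_2,\dots$ in the order in which they are first queried or chosen when all answers are no. If $G_t$ is special, the mechanism can commit to it only if the first agent queried in each of $G_1,\dots,G_{t-1}$ says no. So it commits to the special group with probability at most $\sum_{t\ge1}k^{-2}(1-1/k)^{t-1}=1/k$, which contributes at most $1$ to the expected welfare.

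If it commits to another group, at most one agent of that group has said yes so far, and each agent not yet queried has expected valuation $1/k$. This contributes at most $2$.
\end{proof}

\section{Further Related Work}\label{apx:rel}

The study of the welfare of clock auctions was begun by D\"utting, Gkatzelis and Roughgarden~\cite{DGR}, who proved a nearly logarithmic lower bound for deterministic auctions. Feldman et al.~\cite{FGGS} give Bayesian and randomized clock auctions with ratio $O(\log\log k)$, where $k$ is the number of maximal feasible sets. As $k$ can be exponential in $n$, this does not improve on $O(\log n)$ in general. In~\cite{Tight}, $k$ is replaced by the largest number of maximal sets that share an agent, and the bound is made tight. These works also use sampling and treat the few most valuable agents separately, as our window auction does. In the hard instance of~\cite{Tight}, the optimum is built from the highest valuations downwards, which is the order that our stages follow.

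Ferraioli and Ventre extend the characterization of~\cite{FPV} to general single-parameter problems~\cite{FV} and study explicit payments for OSP mechanisms~\cite{FVpay}. For multi-parameter auctions, Ron~\cite{Ron} proves strong lower bounds for deterministic OSP mechanisms, and Ron and Schoepflin~\cite{RS} show that randomization overcomes several of them. Both papers assume individual rationality and no payments to agents.

\end{document}
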